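# Jeu de taquin on infinite Young tableaux: an exact symbolic model, invariant measures and universality

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be the set of infinite standard Young tableaux of all shapes, and let $T|_n$ be the subtableau of $T$ with entries $\le n$. The cylinders $\{T:T|_n=S\}$ make $X$ a compact metrizable zero-dimensional space. The jeu de taquin map $J$ deletes the entry 1, slides along the *sliding path*, and subtracts 1 from every entry. It is continuous, since $(JT)|_{n-1}=J(T|_n)$.

Write $\mathrm{SYT}(\Lambda)\subset X$ for the tableaux of shape $\Lambda$. Its topology is the one given by the metric of [H]. The map $J$ preserves $\mathrm{SYT}(\Lambda)$ exactly when $\Lambda$ is the quadrant $\mathbb N^2$ or a hook
$$H_{a,b}=\{(i,j): i\le a\ \text{ or }\ j\le b\},\qquad a,b\ge0,\quad a+b\ge1 .$$
In these shapes every sliding path is infinite. Any other infinite diagram is a hook plus finitely many boxes, and a tableau that fills the $(a+1)\times(b+1)$ rectangle first has a finite path. The strip $(\infty^l)$ of [H] is $H_{l,0}$.

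### Previous results

Herden et al. [H] proved that $J$ is Devaney chaotic on strips (Theorem 5.4) and described its periodic points there by a smash construction (Theorem 4.9). On the quadrant they proved that there are no periodic points (Corollary 4.4) and constructed a recurrent point. They asked three questions about the quadrant:

- Is there a uniformly recurrent tableau?
- Does every orbit contain a sliding path that never becomes horizontal?
- Does recurrence restrict the growth of the entries?

Kerov and Vershik [KV] showed that the RSK recording map sends i.i.d. sequences to the ergodic central measures $M_{\alpha,\beta,\gamma}$ on $X$. Romik and Śniady [RS1] and Śniady [S] proved that this map is an isomorphism between the shift and $J$, with an inverse read off from the sliding paths. See also [O, LLP, VT], and the recent description of the inverse in the Plancherel case [RS2]. These inversion theorems are almost-sure statements about i.i.d. input.

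### New results

We use the alphabets
$$A=\{1<2<\cdots<\bar2<\bar1\},\qquad A_{a,b}=\{1,\dots,a,\bar b,\dots,\bar1\}.$$
In a word, equal unbarred letters count as increasing from left to right, and equal barred letters count as decreasing. Let $P$ and $Q$ be the resulting Robinson–Schensted insertion and recording tableaux. For an infinite word $w$ we have $Q(w)\in X$. Let $\sigma$ be the shift.

An occurrence $w_k=i+1$ is *matched* if some factor $w_k\cdots w_n$ contains as many letters $i$ as letters $i+1$. Matching of $\overline{j+1}$ by $\bar j$ is defined in the same way. Let $W_{a,b}\subset A_{a,b}^{\mathbb N}$ consist of the words in which every letter occurs infinitely often and every occurrence of a letter other than $1,\bar1$ is matched.

**Theorem A (exact model).** The map $Q:W_{a,b}\to \mathrm{SYT}(H_{a,b})$ is a continuous bijection with $Q\sigma=JQ$. The $k$-th letter of $Q^{-1}(T)$ is $i$ if the sliding path of $J^{k-1}T$ eventually stays in row $i$, and is $\bar j$ if it eventually stays in column $j$.

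There is no exceptional set. The next statement strengthens the chaos theorem of [H] and counts the periodic points.

**Theorem B (mixing and periodic points).**

1. Let $\Lambda$ be a hook or the quadrant, and let $S$ be a standard tableau with $n$ boxes inside $\Lambda$. Then $J^n$ maps $\{T\in\mathrm{SYT}(\Lambda):T|_n=S\}$ onto all of $\mathrm{SYT}(\Lambda)$.
2. Let $S_1,\dots,S_s$ be standard tableaux inside $H_{a,b}$, of sizes $n_1,\dots,n_s$. There is $T\in \mathrm{SYT}(H_{a,b})$, fixed by $J^{n_1+\dots+n_s+a+b}$, such that $J^{n_1+\dots+n_{j-1}}T$ extends $S_j$ for every $j$.
3. The number of fixed points of $J^n$ in $\mathrm{SYT}(H_{a,b})$ is
$$\sum \frac{n!}{\lambda_1!\cdots\lambda_a!\,\eta_1!\cdots\eta_b!}\ \sim\ \frac{(a+b)^n}{a!\,b!}.$$
The sum is over partitions $\lambda,\eta$ with exactly $a$ and $b$ parts and with $|\lambda|+|\eta|=n$.

For two rows and $n=1,\dots,6$, the counts are $0,2,3,10,15,41$.

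Call a shift-invariant probability measure $\nu$ on $A^{\mathbb N}$ *dominant* if $p_i=\nu(w_1=i)$ and $q_j=\nu(w_1=\bar j)$ are weakly decreasing sequences. For an ergodic $J$-invariant probability measure on $X$, let $\alpha_i$ and $\beta_j$ be the almost-sure densities in $\mathbb N$ of the entries of row $i$ and of column $j$. We show below that they exist. Put $\gamma=1-\sum\alpha_i-\sum\beta_j$.

**Theorem C (invariant measures).** The map $\nu\mapsto Q_*\nu$ is a bijection from the dominant ergodic measures onto the ergodic $J$-invariant measures with $\gamma=0$. In each case $Q$ is an isomorphism of measure-preserving systems, and $(\alpha,\beta)=(p,q)$.

Every ergodic measure on the closure of $\mathrm{SYT}(H_{a,b})$ has $\gamma=0$. This closure has topological entropy $\log(a+b)$ and a unique measure of maximal entropy. That measure is Bernoulli and is carried by $\mathrm{SYT}(H_{a,b})$.

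This extends the case $\gamma=0$ of Śniady's theorem from central measures to all ergodic invariant measures. We do not classify the measures with $\gamma>0$.

**Theorem D (the quadrant is universal).** Let $f$ be a homeomorphism of a nonempty compact metrizable space $Y$. There is a topological embedding $\iota:Y\to\mathrm{SYT}(\mathbb N^2)$ with $\iota f=J\iota$ if and only if $Y$ is zero-dimensional and $f$ has no periodic points.

In particular, every minimal homeomorphism of the Cantor set is conjugate to $J$ on the orbit closure of a uniformly recurrent tableau. Section 7 answers the three questions above with one explicit example, and shows that Theorem D fails for noninvertible maps.

## 2. Classical tools

For a word $u$, let $u_{\le l}$ be its subword of letters $1,\dots,l$. An unbarred finite word is *Yamanouchi* if every suffix contains at least as many letters $i$ as letters $i+1$, for all $i$. Facts (F1)–(F4) are in [F] and [Sa]. They apply to our words through the tie-breaking rule, as in [KV].

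**(F1)** (Greene.) The number of boxes in the first $i$ rows of $P(u)$ is the largest size of a union of $i$ increasing subsequences of $u$. The same holds for columns and decreasing subsequences. Exchanging $i\leftrightarrow\bar i$ for all $i$ reverses the order, and so transposes $Q$. We call this *duality*.

**(F2)** $P(xu)$ is obtained by column-inserting $x$ into $P(u)$. A letter $y$ entering a column displaces the topmost entry that is $\ge y$ (if $y$ is unbarred) or $>y$ (if $y$ is barred). If there is none, $y$ is appended. A displaced letter enters the next column. The route of the insertion moves weakly upward.

**(F3)** The entries $\le l$ of $P(u)$ form $P(u_{\le l})$.

**(F4)** (Schützenberger.) We have $Q(u)=J(Q(xu))$, so $Q\sigma=JQ$. A finite standard tableau $S$ is determined by the shapes of $S,JS,J^2S,\dots$, since evacuation is an involution.

**(F5)** On finite words in $\{1,\dots,l\}$, let $E_i$ replace every unmatched $i+1$ by $i$. This is the maximal power of the crystal raising operator, so $Q(E_iu)=Q(u)$ [L, Ch. 5]. Let $E$ be the composition of the $E_i$ along a reduced word for the longest permutation of $\{1,\dots,l\}$. Then $E(u)$ is Yamanouchi for every $u$. See [BBO, §2]; the $E_i$ are the Pitman transforms of the word read from right to left.

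Following [RS1], let $c_n(T)$ be the last box of the sliding path of $T$ with entry at most $n$. It is the one box in which the shapes of $T|_n$ and $(JT)|_{n-1}$ differ. Its row and column increase weakly with $n$. Call their limits $\rho(T),\kappa(T)\in\mathbb N\cup\{\infty\}$.

For a word $u=u_1\cdots u_n$, let $r(u)$ be the row in which the column insertion of $u_1$ into $P(u_2\cdots u_n)$ ends. By (F2) and (F4), this is the row of $c_n(Q(u))$. Hence $r(u)$ depends only on $Q(u)$, it cannot decrease when letters are appended to $u$, and
$$\rho(Q(w))=\sup_n r(w_1\cdots w_n).$$

## 3. Coding and decoding

Fix $a\ge0$. Give the box $(i,j)$ the *label* $i$ if $i\le a$, and the label $\bar j$ otherwise. For a partition $\lambda$, define a tableau $P_\lambda$ of shape $\lambda$ as follows. Each row $i\le a$ is filled with the letter $i$. Each lower row, of length $s$, reads $\bar s,\overline{s-1},\dots,\bar1$.

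**Lemma 1.**

1. If $\lambda\cup\{c\}$ is a partition, then column-inserting the label of $c$ into $P_\lambda$ gives $P_{\lambda\cup\{c\}}$.
2. Let $S$ be a standard tableau with $n$ boxes. Let $u_k$ be the label of the box in which the shapes of $J^{k-1}S$ and $J^kS$ differ. Then $Q(u_1\cdots u_n)=S$. If $S$ lies inside $H_{a,b}$, all $u_k$ lie in $A_{a,b}$.
3. If $u$ is Yamanouchi, the shape of $P(u)$ is the content of $u$, and $r(u)=u_1$.

*Proof.* (1) Let $c=(i,j)$. If $i\le a$, the letter $i$ displaces the $i$ in each of the columns $1,\dots,j-1$ and is appended to column $j$.

Let $i>a$, and suppose that $\overline{j-t+1}$ enters column $t\le j$, as it does for $t=1$. The rows above row $i$ have length at least $j$, so their entries in column $t$ are $\le\overline{j-t+1}$. If $t<j$, the entry $\overline{j-t}$ in row $i$ is therefore displaced. If $t=j$, the letter $\bar1$ is appended at $c$. The result is $P_{\lambda\cup\{c\}}$.

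(2) By (1), $P(u_{k+1}\cdots u_n)$ has the shape of $J^kS$ for every $k$. Apply (F4). The last claim follows from the definition of the labels.

(3) Apply (1), with $a$ large, to the chain of contents of the suffixes of $u$. ∎

**Lemma 2.** If $u_1=i\le l$, then $r(u)\le r(u_{\le l})\le i$.

*Proof.* The insertion route of the letter $i$ starts in a row $\le i$. By (F3), the route for $u$ begins with the whole route for $u_{\le l}$. Routes move weakly upward. ∎

**Lemma 3.** If $w\in A_{a,b}^{\mathbb N}$, the shape of $Q(w)$ is contained in $H_{a,b}$. It equals $H_{a,b}$ if and only if every letter of $A_{a,b}$ occurs infinitely often.

*Proof.* In an insertion tableau the unbarred letters occupy at most $a$ rows, and each row has at most $b$ barred letters. This proves the containment.

Suppose every letter occurs infinitely often. Then $w_{\le a}$ has arbitrarily many disjoint subsequences $a,a-1,\dots,1$. By (F1) and (F3), the first $a$ rows are infinite. By duality, so are the first $b$ columns.

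Suppose some letter occurs finitely often. For large $k$, the tableau $J^kQ(w)=Q(\sigma^kw)$ lies inside $H_{a-1,b}$ or $H_{a,b-1}$. Since $J$ preserves $\mathrm{SYT}(H_{a,b})$, the shape of $Q(w)$ is not $H_{a,b}$. ∎

Call $T\in X$ *straight* if, for each $k\ge0$, exactly one of $\rho(J^kT)$ and $\kappa(J^kT)$ is finite. For straight $T$, define the word $\Psi(T)$ as in [S]:
$$\Psi(T)_k=\begin{cases} i&\text{if }\rho(J^{k-1}T)=i<\infty,\\ \bar j&\text{if }\kappa(J^{k-1}T)=j<\infty.\end{cases}$$
The map $\Psi$ is Borel and satisfies $\Psi J=\sigma\Psi$.

**Lemma 4 (coding).** $Q(\Psi(T))=T$ for every straight $T$.

*Proof.* Fix $m$, and choose $a$ at least as large as every unbarred letter among the first $m$ letters of $\Psi(T)$. Apply Lemma 1(2) to $T|_n$. The letter $u_k$ is the label of $c_{n-k+1}(J^{k-1}T)$. For $k\le m$ and $n$ large, this label is $\Psi(T)_k$. Hence $Q(\Psi(T))|_m=Q(u)|_m=T|_m$. ∎

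In the next lemma we also allow an unbarred letter $\infty$, greater than all integers.

**Lemma 5 (decoding).** Fix $l\ge1$. Call the letters $1,\dots,l$ *small* and all others *large*. Let $w$ have infinitely many small letters, put $T=Q(w)$, and assume:

- (i) every occurrence of $2,\dots,l$ in $w$ is matched;
- (ii) $\rho(J^{k-1}T)>l$ whenever $w_k$ is large.

Then $\rho(J^{k-1}T)=w_k$ whenever $w_k$ is small.

*Proof.* The hypotheses are preserved by the shift, so take $k=1$. Lemma 2 gives $\rho(T)\le w_1$. We prove the reverse inequality in two steps.

*Step 1: the small letters alone.* Let $v=w_{\le l}$. Suppose finite words $u^{(n)}$ converge to $v$, meaning that every prefix of $v$ is eventually a prefix of $u^{(n)}$. Each $i+1$ in $v$ is matched within some finite prefix of $v$, so $E_iu^{(n)}$ also converges to $v$.

Since $E$ is a fixed finite composition of the $E_i$, the words $E(v_1\cdots v_n)$ converge to $v$. Choose $n$ such that this Yamanouchi word begins with $v_1=w_1$. By (F5) and Lemma 1(3),
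$$r(v_1\cdots v_n)=w_1.$$

*Step 2: restoring the large letters.* Choose $m$ with $(w_1\cdots w_m)_{\le l}=v_1\cdots v_n$. By (ii), choose $N\ge m$ such that $r(w_k\cdots w_N)>l$ for every large $w_k$ with $k\le m$.

Column-insert $w_m,\dots,w_1$ successively into $P(w_{m+1}\cdots w_N)$. The route of each large letter ends below row $l$, so it never meets the first $l$ rows. The route of each small letter stays in the first $l$ rows and is determined by those rows. Skipping the large letters therefore does not change the routes of the small ones. Thus
$$\rho(T)\ge r(w_1\cdots w_N)=r(v_1\cdots v_n\,w_{m+1}\cdots w_N)\ge r(v_1\cdots v_n)=w_1. \qquad ∎$$

## 4. Proofs of Theorems A and B

**Proof of Theorem A.** The map $Q$ is continuous because $Q(w)|_n$ depends only on $w_1,\dots,w_n$. It is equivariant by (F4).

Let $T\in\mathrm{SYT}(H_{a,b})$. Each sliding path in its orbit is infinite and lies in the hook, so it eventually stays in a row $\le a$ or in a column $\le b$. Hence $T$ is straight and $w=\Psi(T)\in A_{a,b}^{\mathbb N}$. By Lemma 4, $Q(w)=T$. By Lemma 3, every letter occurs infinitely often.

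Suppose $w_k=i+1$ is unmatched. After shifting, we may assume $k=1$. For each nonempty prefix $u$ of $w$, the word $E_i(u_{\le a})$ begins with $i$. By Lemma 2 and (F5),
$$r(u)\le r(u_{\le a})=r(E_i(u_{\le a}))\le i.$$
This contradicts $\rho(T)=w_1=i+1$. Duality handles the barred letters, so $w\in W_{a,b}$.

Conversely, let $w\in W_{a,b}$. By Lemma 3, $T=Q(w)$ lies in $\mathrm{SYT}(H_{a,b})$. If $w_k$ is barred, then $\kappa(J^{k-1}T)<\infty$ by the dual of Lemma 2. The path is infinite, so $\rho(J^{k-1}T)=\infty$. If $a\geq1$, Lemma 5 with $l=a$ now gives $\Psi(T)_k=w_k$ at all unbarred positions. Duality gives the same at barred positions. So $\Psi(Q(w))=w$. ∎

**Remark.** No homeomorphic model by a shift on a finite alphabet exists, even for two rows. For $x=1,2$, the tableaux $Q\big(x(21)^n1(21)^\infty\big)$ are distinct by Theorem A and have the same image under $J$. Both tend to $Q(1(21)^\infty)$, because $E_1(2(21)^n)=1(21)^n$. So $J$, unlike a shift, is not locally injective.

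**Proof of Theorem B.** (1) Let $T\in\mathrm{SYT}(\Lambda)$. If $\Lambda=H_{a,b}$, write $S=Q(u)$ and $T=Q(w)$ over $A_{a,b}$, using Lemma 1 and Theorem A. Then $U=Q(uw)$ extends $S$ and satisfies $J^nU=T$. It has shape $\Lambda$ by Lemma 3.

If $\Lambda=\mathbb N^2$, write $S=Q(u)$ and $T|_m=Q(v^{(m)})$. Let $U\in X$ be a limit point of the tableaux $Q(uv^{(m)}111\cdots)$. Then $U$ extends $S$ and $J^nU=T$. The shape of $U$ contains that of $T$, so it is $\mathbb N^2$.

(2) Write $S_j=Q(u^{(j)})$ over $A_{a,b}$, and let $v$ contain each letter once. Take $T=Q\big((u^{(1)}\cdots u^{(s)}v)^\infty\big)$, and apply Lemma 3 and (F4).

(3) By Theorem A we must count the words $u$ of length $n$ with $u^\infty\in W_{a,b}$. If $u$ has at least as many letters $i$ as letters $i+1$, then each $i+1$ in $u^\infty$ is matched within one period. Otherwise the excess of $i+1$ over $i$ in the prefixes of $u^\infty$ tends to infinity, and the letter following its last minimum is an unmatched $i+1$. The same holds for barred letters.

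So the condition is that the unbarred and barred contents of $u$ are partitions with exactly $a$ and $b$ parts. This gives the sum.

All but $o((a+b)^n)$ words of length $n$ have positive and pairwise distinct letter counts. The group $S_a\times S_b$ acts freely on these words by renaming letters, and each orbit contains exactly one counted word. This gives the asymptotics. ∎

## 5. Proof of Theorem C

**The densities.** Let $\mu$ be an ergodic $J$-invariant measure. Let $G_i(T,n)$ be the number of boxes in the first $i$ rows of $T|_n$. The boxes of $T|_n$ are the $c_{n-k}(J^kT)$ for $0\le k<n$. So for every $m$,
$$\#\{k<n:\rho(J^kT)\le i\}\ \le\ G_i(T,n)\ \le\ m+\#\{k<n: c_m(J^kT)\text{ is in a row}\le i\}.$$
Apply Birkhoff's theorem and let $m\to\infty$. This gives $G_i(T,n)/n\to\mu(\rho\le i)$ almost surely. The same argument applies to columns, so
$$\alpha_i=\mu(\rho=i),\qquad \beta_j=\mu(\kappa=j). \tag{1}$$
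Both sequences are weakly decreasing, because row and column lengths are.

If the sliding path of $T$ ends at a box $c$, then $c$ is absent from all $J^kT$ with $k\ge1$. By Poincaré recurrence, finite paths have probability zero. Hence $\gamma=\mu(\rho=\kappa=\infty)$.

**From tableaux to words.** If $\gamma=0$, almost every $T$ is straight. The measure $\nu=\Psi_*\mu$ is ergodic, and it is dominant by (1). By Lemma 4, $Q_*\nu=\mu$.

**From words to tableaux.** Let $\nu$ be dominant and ergodic. Then $\mu=Q_*\nu$ is ergodic. We claim that
$$\alpha_1+\dots+\alpha_i\le p_1+\dots+p_i. \tag{2}$$
Fix $l\ge i$ and $s\geq1$, and put $\varepsilon_l=\nu(w_1\notin A_{l,l})$. Take a $\nu$-typical $w$, split $[1,n]$ into $s$ nearly equal intervals, and consider a union of $i$ increasing subsequences of $w_1\cdots w_n$.

Letters outside $A_{l,l}$ contribute at most $(\varepsilon_l+o(1))n$ to this union. Barred letters of $A_{l,l}$ contribute at most $il$. Delete both kinds. Each subsequence now changes letter at most $l$ times, so in all but at most $il$ intervals the union uses at most $i$ distinct letters. By Birkhoff's theorem and dominance, such an interval contributes at most $(p_1+\dots+p_i+o(1))n/s$. By (F1),
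$$\alpha_1+\dots+\alpha_i\le p_1+\dots+p_i+il/s+\varepsilon_l.$$
Letting $s\to\infty$ and then $l\to\infty$ proves (2).

By Lemma 2, $\{w_1\le i\}\subset\{\rho(Q(w))\le i\}$. By (1) and (2), these events agree up to a null set, for every $i$. Dually, $\{w_1\ge\bar j\}$ and $\{\kappa(Q(w))\le j\}$ agree up to a null set. By stationarity, for $\nu$-almost every $w$ the tableau $Q(w)$ is straight and $\Psi(Q(w))=w$.

Thus $\gamma=0$, $(\alpha,\beta)=(p,q)$ and $\Psi_*\mu=\nu$. This proves both the bijection and the isomorphism.

**Entropy.** Let $\mu$ be ergodic and carried by the closure of $\mathrm{SYT}(H_{a,b})$. All shapes in this closure lie inside $H_{a,b}$. Hence $\gamma=0$, $\alpha_i=0$ for $i>a$, and $\beta_j=0$ for $j>b$. So $\mu$ is isomorphic, through $Q$, to a dominant ergodic measure on $A_{a,b}^{\mathbb N}$.

Its entropy is therefore at most $\log(a+b)$, with equality exactly for the uniform Bernoulli measure. That measure is dominant, and its image is carried by $\mathrm{SYT}(H_{a,b})$ by Lemma 3. The ergodic decomposition and the variational principle finish the proof. ∎

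The proof also characterizes the central measures by entropy. An ergodic measure with $\gamma=0$ has entropy at most $-\sum\alpha_i\log\alpha_i-\sum\beta_j\log\beta_j$. When this bound is finite, equality holds exactly when $\nu$ is i.i.d., that is, for $M_{\alpha,\beta,0}$.

## 6. Proof of Theorem D

The conditions are necessary, since $X$ is zero-dimensional and $\mathrm{SYT}(\mathbb N^2)$ has no periodic points [H, Corollary 4.4]. For sufficiency we use the marker method of Krieger [K].

**Lemma 6 (markers).** Let $g$ be a homeomorphism without periodic points of a compact zero-dimensional metrizable space, and let $N\ge1$. There is a clopen set $F$ that every orbit visits infinitely often in both directions, with gaps between $N+1$ and $2N+1$.

*Proof.* Cover the space by clopen sets $U_1,\dots,U_s$ with $U_t\cap g^jU_t=\emptyset$ for $1\le j\le N$. Start with $F=\emptyset$. For $t=1,\dots,s$ in turn, add $U_t\setminus\bigcup_{|j|\le N}g^jF$ to $F$. Distinct visits to the final set are more than $N$ steps apart, and every point is within $N$ steps of a visit. ∎

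**Construction.** Let $\mathcal P_k$ be a finite clopen partition of $Y$ into sets of diameter less than $1/k$. We construct clopen sets $Y=F_0\supset F_1\supset\cdots$, integers $0=l_0<l_1<\cdots$, and locally constant maps
$$\varphi:F_{k-1}\setminus F_k\to I_k=\{l_{k-1}+1,\dots,l_k\}.$$

Suppose that all $f$-orbits visit $F_{k-1}$ with gaps at most $L$. The first-return map $g$ on $F_{k-1}$ is a homeomorphism without periodic points. Choose $M>|\mathcal P_k|^{3L}$ and put $l_k=l_{k-1}+M$.

A *codeword* is a word over $I_k$ that contains each letter exactly $t$ times and is Yamanouchi after subtracting $l_{k-1}$ from every letter. Its length is $N=Mt$. By the hook length formula, the number of codewords is
$$(Mt)!\prod_{i=0}^{M-1}\frac{i!}{(t+i)!}.$$
The $N$-th root of this number tends to $M$ as $t\to\infty$. Choose $t\ge k$ so large that there are at least $|\mathcal P_k|^{R}$ codewords, where $R=3LN$. Fix an injection from $\mathcal P_k^{R}$ into the set of codewords.

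Apply Lemma 6 to $g$ and $N$ to get $F_k\subset F_{k-1}$. The gaps between visits of an $f$-orbit to $F_k$ are greater than $k$ and at most $R$.

For $z\in F_k$, take the codeword assigned to the sequence of $\mathcal P_k$-cells of $z,f^{-1}z,\dots,f^{-(R-1)}z$. Let $\varphi(gz),\dots,\varphi(g^Nz)$ spell this codeword. On the remaining points $g^jz$ before the next visit to $F_k$, put $\varphi=l_{k-1}+1$. This padding preserves the Yamanouchi property, and $\varphi$ is locally constant on $F_{k-1}\setminus F_k$.

Finally put $\varphi=\infty$ on $\bigcap_kF_k$. Each orbit meets this set at most once. Define
$$w(y)=\big(\varphi(y),\varphi(fy),\varphi(f^2y),\dots\big),\qquad \iota(y)=Q(w(y)).$$

**Equivariance, shape and continuity.** By (F4), $\iota f=J\iota$. Every positive integer occurs infinitely often in $w(y)$. So by (F3) and Lemma 3, all rows of $\iota(y)$ are infinite.

If $i\ne j$, at least one of $\varphi(f^iy)$ and $\varphi(f^jy)$ is finite. Since $\varphi:Y\to\mathbb N\cup\{\infty\}$ is continuous, their relative order is locally constant in $y$. So $\iota$ is continuous.

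**The word $w(y)$ determines $y$.** Fix $k$, with its parameters $N$ and $R$. The letters $>l_k$ mark the visits to $F_k$. The first visit is at some $f^jy$ with $0\le j<R$. The next $N$ letters from $I_k$ spell its codeword, which determines the $\mathcal P_k$-cell of $y$. As $k$ is arbitrary, $y$ is determined.

**The tableau $\iota(y)$ determines $w=w(y)$.** Fix $k$ and put $l=l_k$. We verify the hypotheses of Lemma 5.

Let $n$ be any time with $f^ny\in F_k$. Let $u$ be a suffix of $w_1\cdots w_n$, and let $u'$ be obtained from $u$ by replacing every letter $>l$ by $l+1$. For each $j\le k$ we have $f^ny\in F_j$. This has two consequences.

- The letters of $u$ in $I_j$ form a suffix of a concatenation of padded codewords. So their multiplicities weakly decrease along $I_j$.
- Each letter $>l_j$ in $u$ is followed within $u$, before the next such letter, by a complete codeword over $I_j$. So $u$ has at least as many letters $l_j$ as letters $>l_j$.

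These facts hold for every suffix $u$, so each $u'$ is Yamanouchi. Since $n$ can be arbitrarily large, hypothesis (i) follows.

Let $e$ be the number of letters $\le l$ in $u$. The first $l$ rows of $P(u)$ have at least $e$ boxes by (F3). Increasing subsequences of $u$ remain increasing in $u'$, so by (F1) and Lemma 1(3) these rows have at most $e$ boxes.

Now suppose $w_m>l$, and take $n\geq m$. The words $w_m\cdots w_n$ and $w_{m+1}\cdots w_n$ have the same value of $e$. Hence $r(w_m\cdots w_n)>l$, which proves hypothesis (ii).

Apply Lemma 5 for every $k$, using (ii) itself when $w_m=\infty$. We obtain
$$w_m=\rho\big(J^{m-1}\iota(y)\big)\qquad\text{for all }m.$$
So $\iota$ is injective. A continuous injection of a compact space into a Hausdorff space is an embedding. ∎

## 7. Two complements on the quadrant

**An explicit answer to the three questions.** Let $1=d_0<d_1<\cdots$ be integers with $d_k\mid d_{k+1}$, and put
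$$w_n=1+\max\{k:d_k\mid n\},\qquad T=Q(w).$$
For $d_k=2^k$ the word is $1,2,1,3,1,2,1,4,\dots$. By (F3) and Lemma 3, $T$ has shape $\mathbb N^2$.

- If $d_k\mid n$, then $\sigma^nw$ and $w$ share their first $d_k-1$ letters. So $J^nT$ and $T$ agree on all entries below $d_k$. Hence $T$ is uniformly recurrent.
- By Lemma 2, $\rho(J^nT)\le w_{n+1}<\infty$. So every sliding path in the orbit becomes horizontal.
- The letters before position $d_{i-1}$ are all less than $i$, so $T_{i,1}\ge d_{i-1}$. Hence uniform recurrence imposes no upper bound on the growth of the entries.

**Invertibility cannot be dropped from Theorem D.**

**Proposition 7.** Let $C$ be the Cantor set and $g$ a minimal homeomorphism of $C$. The aperiodic continuous surjection $\sigma\times g$ of $C^{\mathbb N}\times C$ does not embed in $(X,J)$.

*Proof.* Suppose it does, with image $K$. The preimages in $K$ of each $T\in K$ form a Cantor set. By uniform continuity of the inverse embedding, there is an $N$, independent of $T$, such that two of these preimages differ on the entries $\le N$.

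Slides are reversible, so $U|_N$ is determined by $(JU)|_{N-1}$ and $c_N(U)$. Only one box can be added to a partition in column 1. Hence every $T\in K$ has a preimage $U\in K$ with $c_N(U)$ outside column 1. By compactness, the closed forward-invariant set
$$K'=\{U\in K: c_N(J^kU)\text{ is outside column 1 for all }k\ge0\}$$
is nonempty. Let $\mu$ be an ergodic measure on $K'$.

For $U\in K'$, write $U|_n=Q(u)$ with $u$ a permutation. By (F2), no $u_k$ with $k\le n-N+1$ is the largest of $u_k,\dots,u_{k+N-1}$. So $u$ has an increasing subsequence of length at least $n/N-1$. Thus $\alpha_1>0$, and we can choose $i$ with $\alpha_i>\alpha_{i+1}$.

By (1), there is $U\in K'$ with $\rho(U)=1$ such that, for $T=JU$, rows $i$ and $i+1$ of $T|_n$ have different lengths for all large $n$.

Let $JV=T$. If $c_{n+1}(V)=(i,j)$ and $c_{n+2}(V)=(i+1,j)$, then rows $i$ and $i+1$ of $T|_n$ both have length $j-1$. This is impossible for large $n$. So every preimage $V$ of $T$ close enough to $U$ has $\rho(V)\le i$.

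Two preimages of $T$ with the same finite $\rho$ have the same $c_n$ for all large $n$, so they are equal. Hence $U$ is isolated among the preimages of $T$. This is a contradiction, since a Cantor set has no isolated points. ∎
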